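\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\B{{\mathbb B}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\e{{\varepsilon}}
\def\D{{\Delta}}
\def\G{{\Gamma}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\vn{v_{\rm num}}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\nn}{NNef}
\DeclareMathOperator{\bs}{Bs}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Uniruledness of base loci without flips]{Uniruledness of base loci of adjoint divisors: a short proof without flips}
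\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Boucksom, Broustet and Pacienza on the base loci of a klt adjoint divisor, without running a minimal model program. An elementary lemma on lattice points reduces uniruledness to Kawamata--Viehweg vanishing, weak positivity and the numerical criterion for uniruledness. Finite generation serves only to compare the non-nef locus with the stable base locus.
\end{abstract}

\maketitle
{\let\thefootnote\relax
\footnotetext{\textbf{Key-words:} adjoint divisors; augmented and restricted base loci; extension of sections; uniruled varieties.
\textbf{A.M.S.~classification:} 14J40, 14C20.}}

\section*{Introduction}

Let $D$ be an $\R$-Cartier $\R$-divisor on a normal complex projective variety $X$, and fix an ample Cartier divisor $H$. Write $|D|_\R$ for the set of effective $\R$-divisors $E\sim_\R D$. The \emph{stable}, \emph{augmented} and \emph{restricted} base loci of $D$ are
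$$
\B(D):=\bigcap_{E\in|D|_\R}\supp E,
$$
$$
\B_+(D):=\bigcap_{m>0}\B(D-\tfrac1mH),\qquad
\B_-(D):=\bigcup_{m>0}\B(D+\tfrac1mH).
$$
For a divisorial valuation $v$ put
$$
\vn(D):=\inf\{v(E),\ E\in|D|_\R\}
$$
if $D$ is big, and $\vn(D):=\lim_m\vn(D+\frac1mH)$ if $D$ is pseudoeffective. The two definitions agree on big divisors and depend only on the numerical class \cite{Naka,ELMNP1}. The \emph{non-nef locus} $\nn(D)$ is the union of the centers of all $v$ with $\vn(D)>0$. By convention it is $X$ if $D$ is not pseudoeffective.

The purpose of this note is to simplify the proof of the following result of Boucksom, Broustet and Pacienza \cite[Theorem A]{BBP}.

\begin{thmA}
Let $(X,\D)$ be a projective klt pair, where $\D$ is an effective $\R$-Weil divisor, and set $D:=K_X+\D$.
\begin{enumerate}
\item[(i)] The loci $\nn(D)$ and $\B_-(D)$ are equal, and their irreducible components are uniruled.
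\item[(ii)] If $D$ is big, then $\nn(D)=\B_-(D)=\B(D)$, and the irreducible components of $\B_+(D)$ are uniruled.
\end{enumerate}
\end{thmA}

The proof in \cite{BBP} follows a component through a minimal model program until it is contracted, and then applies Kawamata's theorem on exceptional loci \cite{Kaw}. It thus rests on the existence of flips and on termination with scaling \cite{BCHM}, together with the base point free theorem. The extension to generalized pairs by Tsakanikas and Xie \cite{TX} takes the same route. Takayama \cite{Tak2} had earlier found a more direct method, based on extending sections from a log canonical center. In \cite{Tak2} and \cite[\S3]{BBP} it yields special cases of Theorem A, for line bundles on smooth varieties.

We show that a short form of the direct method gives uniruledness in general. It even dispenses with the klt assumption away from one point.

\begin{thmB}
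Let $X$ be a normal projective variety and $\D$ an effective $\R$-Weil divisor such that $K_X+\D$ is $\R$-Cartier and big. Let $V$ be an irreducible component of $\B_+(K_X+\D)$. If $(X,\D)$ is klt at the generic point of $V$, then $V$ is uniruled.
\end{thmB}

The point is that extension is easy, and holds for all sections, when the adjoint divisor is \emph{Cartier}. A lemma on lattice points lets us trade $K_X+\D$ for a Cartier adjoint divisor which has $V$ both as a log canonical center and as a component of its augmented base locus. This one reduction takes care of the real coefficients and of the Cartier index, and no case distinction is needed afterwards.

Theorem B, and with it every uniruledness statement in Theorem A, is independent of \cite{BCHM} and of finite generation. This is not so for the equality $\B_-(D)=\B(D)$. That equality implies the non-vanishing theorem of \cite{BCHM} (Remark~\ref{rem:nv}), so any proof of it must contain or quote a result of that depth. We quote the finite generation theorem, which Cascini and Lazi\'c \cite{CL} proved without the Minimal Model Program. The equality in (i) then follows at no cost, although Cacciola and Di Biagio \cite{CDB} have shown that it needs only vanishing theorems.

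Let us say what is borrowed. The strategy for Theorem B is Takayama's. The use of weak positivity followed by extension from a log canonical place is also found in Hacon--McKernan \cite{HM}. The auxiliary results of Section 1 are known in substance; we credit each in its place and include its proof. The new step is the reduction in \S\ref{sec:cartier}, which replaces the one-parameter approximation arguments of \cite[\S6]{Tak2} and \cite[\S3]{BBP}. Section 2 derives Theorem A from Theorem B, and Section 3 proves Theorem B.

\section{Preliminaries}

We follow the terminology of \cite{KM} and work over $\C$. The results pass to any algebraically closed field of characteristic zero by the Lefschetz principle, the loci being viewed as sets of scheme points. A point counts as a non-uniruled variety. Log resolutions are taken to be compositions of blow-ups, so that they carry an effective exceptional divisor whose opposite is relatively ample.

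Besides Kawamata--Viehweg vanishing, we quote three theorems.

\begin{enumerate}
\item[(U)] (\cite{MM}, \cite[Corollary 0.3]{BDPP}) A smooth projective variety which is not uniruled has pseudoeffective canonical class.

\item[(W)] (\cite{Vie}, \cite[Theorem 4.13]{Cam}, \cite[Theorem 1.1]{Fuj}) Let $f:S\to V$ be a surjective morphism of smooth projective varieties, $(S,\Theta)$ a klt pair, and $k>0$ an integer such that $k\Theta$ is integral. Then $\cE:=f_*\cO_S(k(K_{S/V}+\Theta))$ is weakly positive. That is, for $A$ ample and any integer $a>0$ there is $b>0$ such that $({\rm Sym}^{ab}\cE)^{**}\otimes\cO_V(bA)$ is generically generated by global sections.

\item[(F)] (\cite[Theorem A]{CL}, first proved in \cite{BCHM}) Let $Y$ be smooth and projective, $A$ an ample $\Q$-divisor, and $B_1,\dots,B_k$ $\Q$-divisors with $\lfloor B_i\rfloor=0$ whose sum has simple normal crossing (snc) support. Then the ring
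$$
\bigoplus_{m\in\N^k}H^0\Big(Y,\Big\lfloor\sum_i m_i(K_Y+A+B_i)\Big\rfloor\Big)
$$
is finitely generated.
\end{enumerate}
Statement (F) is used in \S\ref{sec:nonnef} only.

\subsection{Approximation by lattice points}
The following is a form of the Diophantine approximation introduced into the subject by Shokurov (compare \cite[Lemma 3.7.7]{BCHM}).

\begin{lem}\label{lem:lattice}
Let $\cU\subset\R^\rho$ be an open convex cone and let $\xi\notin\cU$. For every $\e>0$ there is a point of $\Z^\rho\setminus\cU$ of the form $\lambda\xi+\eta$ with $\lambda>1/\e$ and $\|\eta\|<\e$.
\end{lem}

\begin{proof}
Dirichlet's theorem gives lattice points $\ell_j=\lambda_j\xi+\eta_j$ with $\lambda_j\to+\infty$ and $\eta_j\to0$. Fix $i$ with $\lambda_i>1/\e$ and $\|\eta_i\|<\e$. If $\ell_i\notin\cU$ we are done. Otherwise $\ell_i-\eta_j\in\cU$ for $j\gg0$, whereas
$$
(\ell_j-\ell_i)+(\ell_i-\eta_j)=\lambda_j\xi\notin\cU.
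$$
Hence $\ell_j-\ell_i\notin\cU$, and this point works for $j\gg0$.
\end{proof}

\subsection{Augmented base loci}
We recall two formal properties from \cite[\S1]{ELMNP1}. First,
\begin{equation}\label{equ:kodaira}
\B_+(D)=\bigcap_{D\equiv A+E}\supp E,
\end{equation}
where $A$ is ample and $E$ is effective, both being $\R$-Cartier. Second, if $D$ is big, there are a Cartier divisor $M$ and an integer $r>0$ such that
\begin{equation}\label{equ:M}
rD-M\ \text{ is ample}\quad\text{and}\quad\bs|M|=\B_+(D).
\end{equation}

The next lemma is a weak form of the vanishing of restricted volumes on components of $\B_+$ \cite{ELMNP2}. The argument follows Boucksom, Cacciola and Lopez \cite{BCL}; its last step also appears in \cite[\S1.2]{BBP}.

\begin{lem}\label{lem:finite}
Let $L$ be a big Cartier divisor on a normal projective variety $X$, and let $V\not\subset\bs|L|$ be a subvariety on which the rational map defined by $|L|$ is generically finite. Then $V$ is not an irreducible component of $\B_+(L)$.
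\end{lem}

\begin{proof}
Suppose it is one. After replacing $L$ by a multiple, (\ref{equ:M}) writes $L$ as the sum of a very ample divisor and of a divisor without base points outside $\B_+(L)$. The map $\Phi:X\dashrightarrow\PP^n$ defined by $|L|$ is then injective outside $\B_+(L)$. A general point $x\in V$ lies on no other component of $\B_+(L)$ and is isolated in its fiber under $\Phi|_V$. It is therefore isolated in its fiber under $\Phi$.

Let $p:W\to X$ be the normalized graph of $\Phi$, which is an isomorphism near $x$, and let $q:W\to Z$ be the Stein factorization of $W\to\PP^n$. Then $q$ is an isomorphism over a neighborhood of $q(x)$. The pull-back $\cO_Z(1)$ of $\cO_{\PP^n}(1)$ is ample, and $q^*\cO_Z(1)\subset p^*\cO_X(L)$, with equality at $x$. For $m\gg0$ the sheaf $q_*p^*\cO_X(-H)\otimes\cO_Z(m)$ is globally generated. This gives a section of $mL-H$ not vanishing at $x$, so $x\notin\B_+(L)$, a contradiction.
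\end{proof}

\subsection{Extension of sections}
The following statement is due to Takayama \cite[Theorem 4.1]{Tak1}. We prove it by Siu's induction \cite{Siu}, in an algebraic version of P\u aun's form of it \cite{Pau}.

\begin{prop}\label{prop:ext}
Let $Y$ be a smooth projective variety, $S$ a prime divisor, and $\G$ a $\Q$-divisor not containing $S$, with $\lfloor\G\rfloor=0$ and $\supp(S+\G)$ snc. Let $N$ be a Cartier divisor such that $A:=N-(K_Y+S+\G)$ is ample. Then
$$
H^0(Y,kN)\to H^0(S,kN|_S)
$$
is surjective for all $k\ge1$.
\end{prop}

\begin{proof}
We use the vanishing theorem in the following form.

\smallskip
$(*)$ \emph{Let $P$ be a Cartier divisor and $G\ge0$ a $\Q$-divisor not containing $S$, with $P-(K_Y+S+G)$ ample. A nonzero section $s$ of $P|_S$ extends to $Y$ if $G|_S\le\dv(s)+\Theta$ for some klt pair $(S,\Theta)$.}
\smallskip

Indeed, on a log resolution $\mu:Y'\to Y$ write
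$$
K_{Y'}+S'+G'=\mu^*(K_Y+S+G),
$$
with $S'$ the strict transform of $S$. By adjunction the hypothesis gives $\lfloor G'\rfloor|_{S'}\le\dv(\mu^*s)$. Since $H^1(Y',\mu^*P-\lfloor G'\rfloor-S')=0$ by Kawamata--Viehweg, $\mu^*s$ extends to a section of $\mu^*P-\lfloor G'\rfloor$. This descends to a section of $P$ because $\mu_*\lfloor G'\rfloor\ge0$.

Now let $\sigma$ be a nonzero section of $kN|_S$, with divisor $\Sigma$. Choose a Cartier divisor $C$ such that $H^1(Y,C-S)=0$ and $C+iN$ is very ample for $0\le i<k$. Let $T_i$ be half the sum of two general members of the linear system of $(C+iN)|_S$, so that $(S,\G|_S+T_i)$ is klt.

We claim that for $m=lk+i$, with $l\ge0$ and $0\le i<k$, every section of $(C+mN)|_S$ divisible by $\sigma^l$ extends to $Y$. This holds for $m=0$. If it holds for $m$, there is an effective $\Q$-divisor $G_m$ not containing $S$ with
$$
G_m\sim_\Q C+mN,\qquad G_m|_S=l\Sigma+T_i.
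$$
By $(*)$ with $G=\G+G_m$, every section of $(C+(m+1)N)|_S$ divisible by $\sigma^l$ then extends. This implies the claim for $m+1$.

Finally take $l\gg0$, $\theta:=\frac{k-1}{lk}$ and $G:=\G+\theta G_{lk}$. Then
$$
kN-(K_Y+S+G)\sim_\Q A-\theta C
$$
is ample and $G|_S\le\Sigma+\G|_S+T_0$. So $\sigma$ extends by $(*)$.
\end{proof}

\subsection{Fibrations over a non-uniruled base}
The sections to be extended will come from a standard consequence of (U) and (W), obtained as in \cite[\S7]{Vie}.

\begin{lem}\label{lem:add}
Let $f:S\to V$ be a surjective morphism of projective varieties, with $S$ smooth and $V$ not uniruled. Let $(S,\Theta)$ be a klt pair with rational coefficients such that a positive multiple of $K_S+\Theta$ has a nonzero section on the generic fiber. Then for every ample $\Q$-divisor $H_V$ on $V$, a positive multiple of $K_S+\Theta+f^*H_V$ has a nonzero section.
\end{lem}

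\begin{proof}
We may assume $\dim V>0$. Flatten $f$, then resolve the base and the total space \cite[Lemma 7.3]{Vie}. We get a resolution $\mu:V'\to V$, a log resolution $\nu:S'\to S$ and a morphism $f':S'\to V'$ lifting $f$, such that $\nu$ contracts every divisor whose image in $V'$ has codimension at least two. Write $K_{S'}+\Theta'=\nu^*(K_S+\Theta)+G$, with $(S',\Theta')$ klt and $G\ge0$ exceptional.

For a suitable $k$ the sheaf $f'_*\cO_{S'}(k(K_{S'/V'}+\Theta'))$ is nonzero. Let $V^\circ$ be the open set where it is locally free, and let $A$ be ample on $V'$. By (W), for each $a>0$ a multiple of $K_{S'/V'}+\Theta'+\frac1{ak}f'^*A$ has a nonzero section over $V^\circ$. By (U), $K_{V'}+\mu^*H_V-\frac1{ak}A$ is big for $a\gg0$. So a multiple of $K_{S'}+\Theta'+f'^*\mu^*H_V$ has a nonzero section over $V^\circ$. As $V'\setminus V^\circ$ has codimension at least two, the poles of this section are $\nu$-exceptional, and it descends to $S$.
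\end{proof}

\subsection{Stable base loci vs.\ non-nef loci}\label{sec:nonnef}
As in \cite[\S4]{ELMNP1}, we read off vanishing orders from the generators of a section ring.

\begin{prop}\label{prop:loci}
If $(X,\D)$ is a projective klt pair and $D=K_X+\D$ is big, then $\nn(D)=\B(D)$.
\end{prop}

\begin{proof}
It suffices to show that every divisorial valuation $v$ attains its infimum on $|D|_\R$. For then $\vn(D)>0$ exactly when the center of $v$ lies in $\B(D)$, and every proper subvariety is the center of some $v$.

Choose a log resolution $\pi:Y\to X$ on which
$$
\pi^*D=K_Y+\D_Y\sim_\R A'+E',
$$
with $A'$ an ample $\Q$-divisor, $E'\ge0$, and $\supp\D_Y\cup\supp E'$ snc. For a small rational $\e>0$ set $A:=\e A'$ and split $\D_Y+\e E'=B-G$ into positive and negative parts. Then $\lfloor B\rfloor=0$ and $G$ is exceptional. Thus $E\mapsto(1+\e)\pi^*E+G$ is a bijection from $|D|_\R$ onto $|K_Y+A+B|_\R$, and we may work with the latter set.

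Pick $\Q$-divisors $B_1,\dots,B_k$ with $\lfloor B_i\rfloor=0$ whose convex hull is a neighborhood of $B$ in the span of its components, and consider the ring in (F). To a nonzero homogeneous element $s\in\C(Y)$ of degree $m\ne0$ attach the pair
$$
B_s:=\frac{\sum m_iB_i}{\sum m_i},\qquad
E_s:=K_Y+A+B_s+\frac{\dv(s)}{\sum m_i}\ge0.
$$
Let $Q$ be the convex hull of the pairs attached to a finite set of homogeneous generators. It is compact and contains the pair attached to any monomial in the generators. Each $s$ is a linear combination of monomials of the same degree, one of which has valuation at most $v(s)$. So there is $(B_s,E^*)\in Q$ with $v(E^*)\le v(E_s)$.

Now let $E=K_Y+A+B+\sum x_j\dv(g_j)$ be effective. Effectivity is a finite system of rational linear inequalities in the $x_j$ and the coefficients of $B$. Its rational solutions are dense, so $(B,E)$ is a limit of pairs $(B_s,E_s)$. By compactness there is $(B,E^*)\in Q$ with $v(E^*)\le v(E)$. The infimum of $v$ is therefore attained on the compact subset $\{E^*,\ (B,E^*)\in Q\}$ of $|K_Y+A+B|_\R$.
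\end{proof}

\section{Proof of Theorem A}

We grant Theorem B for the moment, and set $D_m:=D+\frac1mH$.

Suppose first that $D$ is not pseudoeffective. Then $|D_m|_\R$ is empty for some $m$, and $\nn(D)=\B_-(D)=X$. If $X$ were not uniruled, $K_Y+\frac1m\pi^*H$ would be big on a resolution $\pi:Y\to X$, by (U). Pushing forward an effective representative and adding $\D$ would give a member of $|D_m|_\R$. So $X$ is uniruled.

Suppose now that $D$ is pseudoeffective. Each $D_m$ is big, and by Bertini's theorem $D_m\sim_\Q K_X+\D_m$ with $(X,\D_m)$ klt. Since $\vn(D_m)$ is nondecreasing with limit $\vn(D)$, Proposition~\ref{prop:loci} gives
$$
\nn(D)=\bigcup_m\nn(D_m)=\bigcup_m\B(D_m)=\B_-(D).
$$
The inclusions $\B(D_m)\subset\B_+(D_m)\subset\B(D_{2m})$ show that $\B_-(D)$ is also the union of the closed sets $\B_+(D_m)$. An irreducible component of $\B_-(D)$, that is, a maximal subvariety contained in it, is thus a component of some $\B_+(D_m)$. It is uniruled by Theorem B. This proves (i), and (ii) follows from (i), Proposition~\ref{prop:loci} and Theorem B.\qed

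\begin{rem}\label{rem:nv}
Here is why the equality $\B_-=\B$ in (ii) contains the non-vanishing theorem \cite[Theorem D]{BCHM}. Let $(T,\G)$ be a log smooth projective klt pair and $A$ an ample $\R$-divisor, with $G:=K_T+\G+A$ pseudoeffective. Take $C$ very ample and let $p:X=\PP(\cO_T\oplus\cO_T(C))\to T$. The tautological divisor $\zeta$ is free, big, and trivial on the section $T_0\sim\zeta-p^*C$. The divisor $D:=\zeta+p^*G$ is big, and $T_0\not\subset\B_-(D)$. Moreover
$$
D\sim_\R K_X+(1-\e)T_0+p^*\G+\big((2+\e)\zeta+p^*(A-\e C)\big),
$$
where the last term is ample for small $\e>0$. So (ii) applies and gives $T_0\not\subset\B(D)$. Restricting to $T_0$ shows that $|G|_\R\ne\emptyset$.
\end{rem}

\section{Proof of Theorem B}

Set $D:=K_X+\D$ and choose $M$ and $r$ as in (\ref{equ:M}). Let $c$ be the log canonical threshold of the base ideal of $|M|$ with respect to $(X,\D)$, at the generic point of $V$. The pair is klt there and $V\subset\bs|M|$, so $0<c<\infty$.

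\subsection{Reduction to a Cartier divisor}\label{sec:cartier}
We claim that there is a big Cartier divisor $L$ such that
\begin{enumerate}
\item[(a)] $V$ is an irreducible component of $\B_+(L)$;
\item[(b)] $L\equiv K_X+\D+cM+A+E$, where $A$ is ample, $E$ is effective and $\R$-Cartier, and $V\not\subset\supp E$.
\end{enumerate}

Let $\cU\subset N^1(X)_\R$ be the set of classes whose augmented base locus does not contain $V$. By (\ref{equ:kodaira}) these are the classes $A+E$ with $A$ and $E$ as in (b). So $\cU$ is an open convex cone containing the ample cone, and $D\notin\cU$. Let $t\ge0$ be the smallest number such that $\xi:=D+tH$ lies in $\overline\cU$. Then $\xi\notin\cU$, and $r\xi-M$ is ample.

Lemma~\ref{lem:lattice} provides a Cartier divisor $L\equiv\lambda\xi+\eta$ outside $\cU$, with $\lambda$ as large and $\eta$ as small as we wish. The class
$$
\tfrac r\lambda L-M\equiv(r\xi-M)+\tfrac r\lambda\eta
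$$
is then ample. Hence $V\subset\B_+(L)\subset\bs|M|=\B_+(D)$, which shows that $L$ is big and proves (a). Next,
$$
L-D-cM\equiv(\lambda-1-cr)\,\xi+\big(c(r\xi-M)+tH+\eta\big).
$$
The first term lies in $\overline\cU$ and the second is ample. Their sum lies in $\cU$, which proves (b).

\subsection{A log canonical place over $V$}
Let $\pi:Y\to X$ be a log resolution of $(X,\D+E)$ and of $|M|$, and let $R\ge0$ be exceptional with $-R$ $\pi$-ample. Write
$$
\pi^*(K_X+\D+E)=K_Y+\D_Y,\qquad\pi^*M=M'+F,
$$
where $F$ is the fixed part of $|\pi^*M|$ and $M'$ is free. Call a prime divisor of $Y$, and its coefficient in any divisor, \emph{relevant} if its image contains $V$. The relevant coefficients of $\D_Y$ are $<1$, and $c$ is the largest number for which those of $\D_Y+cF$ are $\le1$.

We now break ties in the usual way. For small $\e>0$ the relevant coefficients of $\D_Y+\e R$ are still $<1$. Let $c'>0$ be the largest number for which those of $\D_Y+\e R+c'F$ are $\le1$. Since $c'\to c$ as $\e\to0$, the class
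$$
\pi^*L-(K_Y+\D_Y+\e R+c'F)\equiv\pi^*\big(A+(c-c')M\big)-\e R+c'M'
$$
is ample for small $\e$. Choose a relevant divisor $S$ with coefficient $1$ in $\D_Y+\e R+c'F$. It is a component of $F$, so $V\subset\pi(S)\subset\bs|M|$, and therefore $\pi(S)=V$. Decrease slightly the other relevant coefficients equal to $1$. We obtain an $\R$-divisor $S+B$ with snc support such that
\begin{enumerate}
\item[(c)] $\pi^*L-(K_Y+S+B)$ is ample;
\item[(d)] $S\not\subset\supp B$, $\pi_*B\ge0$, and the relevant coefficients of $B$ are $<1$.
\end{enumerate}
Set
$$
N:=\pi^*L-\lfloor B\rfloor,
$$
and let $\G$ be a $\Q$-divisor close to $B-\lfloor B\rfloor$ with the same support. Then $\lfloor\G\rfloor=0$, and $N-(K_Y+S+\G)$ is ample by (c). Since $L$ is Cartier so is $N$, and Proposition~\ref{prop:ext} applies to it.

\subsection{End of the proof}
Assume that $V$ is not uniruled, and let $f:S\to V$ be the restriction of $\pi$. As $N|_S-(K_S+\G|_S)$ is ample, for a small rational $\delta>0$ we can write
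$$
N|_S\sim_\Q K_S+\Theta+2\delta f^*H,
$$
where $(S,\Theta)$ is klt with rational coefficients. Only relevant divisors meet the generic fiber of $f$. On that fiber $\pi^*L$ is trivial and $-\lfloor B\rfloor$ is effective by (d), so $N$ has a nonzero section there. By Lemma~\ref{lem:add} with $H_V=\delta H|_V$, there is a nonzero section
$$
\tau\in H^0(S,kN|_S-k\delta f^*H)
$$
for some $k>0$. We may assume that $k\delta H$ is very ample.

Let $h_0,\dots,h_n$ be a basis of $H^0(V,k\delta H|_V)$. By Proposition~\ref{prop:ext} each $\tau\cdot f^*h_i$ extends to a section $s_i$ of $kN$. Since $\pi_*N\le L$ by (d), the $s_i$ define sections of $kL$ on $X$. Since $N=\pi^*L$ near the generic point of $S$, the section $s_0$ of $kL$ does not vanish identically on $V$, and
$$
(s_i/s_0)|_V=h_i/h_0.
$$
Thus $V\not\subset\bs|kL|$, and $|kL|$ maps $V$ birationally onto its image. By Lemma~\ref{lem:finite}, $V$ is not a component of $\B_+(kL)=\B_+(L)$. This contradicts (a).\qed

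\end{document}
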